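\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate,fullpage,hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\dm}{{\rm DM}}
\newcommand{\tX}{\widetilde{\cX}}
\DeclareMathOperator{\oH}{H}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
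\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EB}{EB}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Assumption}[Teo]{Assumption}
\newtheorem{Remark}[Teo]{Remark}

\begin{document}
\title{A direct construction of the moduli of quasimaps to a quotient stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Lorenzo and Inchiostro proved that stable quasimaps to a quotient stack with a projective good moduli space form a proper Deligne--Mumford stack. We give a short proof, for every stability parameter, which assumes nothing from quasimap theory. One general section of a line bundle turns a stable quasimap into a weighted stable curve, and an estimate on poles reduces boundedness to that of twisted stable maps. We also give a short proof of their enlargement theorem for targets with a properly stable point.
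\end{abstract}
\maketitle

\section{Introduction}
To compactify the space of maps from smooth curves to an algebraic stack $\cX$, one has to decide how the curve and the map may degenerate. This has been done for several classes of targets:
\begin{enumerate}
\item projective varieties, by Kontsevich \cite{Kon};
\item proper Deligne--Mumford stacks with projective coarse space, by Abramovich and Vistoli \cite{AV};
\item GIT quotients of affine varieties without strictly semistable points, by Cheong, Ciocan-Fontanine, Kim and Maulik \cite{CKM,CCK};
\item quotient stacks with a projective good moduli space and a dense properly stable locus, by Di Lorenzo and Inchiostro \cite{DLI}.
\end{enumerate}
In \cite{DLI}, case (4) is reduced to case (3). We show that it is simpler to deduce it directly from case (2).

Let $\cX=[W/G]$, with $G$ reductive, have a projective good moduli space $p\colon\cX\to X$, and let $L$ be ample on $X$. Let $\cX_\dm\subseteq\cX$ be an open substack which is proper and Deligne--Mumford.

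\begin{Def}[{\cite[Definitions 1.1 and 3.22]{DLI}}]\label{def:stable}
Let $\cC$ be a twisted curve of genus $g$ with markings $\Sigma=\Sigma_1+\dots+\Sigma_n$ and coarse space $C$. A \emph{quasimap} is a representable morphism $\phi\colon\cC\to\cX$ sending the generic points, the nodes and the markings to $\cX_\dm$. The points not sent to $\cX_\dm$ are its \emph{base points}. Its \emph{class} is the homomorphism $\beta\colon\Pic(\cX)\to\bQ$, $\cN\mapsto\deg\phi^*\cN$. It is \emph{stable} if $\omega_\cC(\Sigma)\otimes\phi^*p^*L^{3}$ is nef, and each component on which this line bundle has degree zero contains two geometric points with non-isomorphic images in $\cX$.
\end{Def}

A component of degree zero is a $\bP^1$ with two special points, unless $(g,n)=(1,0)$ and it is the whole curve. We allow the latter case, as does \cite[Definition 3.22]{DLI}. The main theorem of \cite{DLI} is the following.

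\begin{Teo}[{\cite[Theorems 1.2 and 3.25]{DLI}}]\label{thm:main}
Assume that $\cX_\dm$ is the semistable locus over $X$ of a line bundle on $\cX$, or that $\cX$ is smooth and the coarse space of $\cX_\dm$ is projective. Then the stack $\cQ_{g,n}(\cX,\cX_\dm,\beta)$ of stable quasimaps of class $\beta$ is proper and Deligne--Mumford. If $\cX$ is smooth, it has a perfect obstruction theory.
\end{Teo}

We prove the full version, for $\epsilon$-stable quasimaps with any $\epsilon>0$, as Theorem \ref{thm:eps}. Projectivity of the coarse space is implicit in \cite[Remark 3.2]{DLI}, and it cannot be omitted (Remark \ref{rmk:proj}). When $\cX$ has no suitable open substack, one first enlarges it.

\begin{Teo}[{\cite[Theorems 1.3 and 1.7]{DLI}}]\label{thm:enlarge}
Let $\cX=[W/G]$ have a projective good moduli space $X$, and let $U\subseteq X$ be a dense open subset such that $\cU=\cX\times_XU$ is Deligne--Mumford. There are a quotient stack $\tX$ by a reductive group, an open embedding $i\colon\cX\to\tX$ and a retraction $\pi\colon\tX\to\cX$ such that:
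\begin{enumerate}
\item $p\circ\pi$ is a good moduli space, and $\pi$ is an isomorphism over $U$;
\item the semistable locus $\tX_\dm$ over $X$ of some line bundle on $\tX$ is proper and Deligne--Mumford, and contains $\cU$ as a dense open substack;
\item $\cQ_{g,n}(\tX,\tX_\dm,i_*\beta)$ is proper and Deligne--Mumford. It contains as an open substack the maps of class $\beta$ from smooth $n$-marked curves to $\cX$ which send the generic point to $\cU$, are stable, and have no base point at a marking.
\end{enumerate}
\end{Teo}

The last two conditions in (3) belong to the definition of a stable quasimap, and are understood in \cite{DLI}.

\subsection{The argument and earlier work}
The proof of Theorem \ref{thm:main} in \cite{DLI} compactifies $W$, embeds $\cX$ in the quotient of an affine cone, and varies the linearization, using the Hilbert--Mumford criterion, until the theorem of \cite{CCK} applies. It therefore also rests on the boundedness and properness proofs of \cite{CKM,CCK}. We use none of these steps. Instead we work on $\cX$ itself, with three observations.
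\begin{enumerate}
\item Let $t$ be a general section of a suitable line bundle on $\cX$. Then $\phi$ is $\epsilon$-stable exactly when $(C,\Sigma+\epsilon\dv\phi^*t)$ is stable in the sense of Hassett \cite{Has}. This gives openness of stability and determines the limit curve.
\item A quasimap has a regularization, which is a twisted stable map to $\cX_\dm$. The vector bundles underlying the two maps differ by poles bounded linearly in the lengths of the base points. This gives boundedness.
\item The frame bundle of a quasimap is affine over the \emph{coarse} curve. So a single use of Hartogs' lemma extends isomorphisms across nodes, markings and base points.
\end{enumerate}

Several ideas are borrowed. The regularization, and the plan of constructing a limit by contracting tails and extending in codimension two, come from \cite[\S7.1]{CKM} and \cite[\S\S2.3--2.4]{CCK}. For quasimaps to projective space, stability is expressed through a member of the linear system in \cite[Definition 6.1]{Hat}. Boundedness theorems for the underlying principal bundles are proved in \cite[\S3.2]{CKM} and \cite{CGLLZ}; observation (2) replaces them.

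For Theorem \ref{thm:enlarge} we use the extended blow-ups introduced in \cite{DLI}. Their centers come from the method of Kirwan \cite{Kir} and Edidin--Rydh \cite{ER}, with the scheme structure used in \cite{KLS}. Writing the center as a Fitting ideal lets us check in a few lines that the stabilizers drop, so we need neither the main theorem of \cite{ER} nor \cite[Proposition 2.10]{DLI}.

\subsection{Organization of the paper}
Section \ref{sec:background} fixes the background. Section \ref{sec:qmaps} proves Theorems \ref{thm:eps} and \ref{thm:main}, and Section \ref{sec:blowups} proves Theorem \ref{thm:enlarge}.

\subsection{Conventions}
The ground field $k$ is algebraically closed of characteristic $0$. Target stacks are of finite type over $k$ and have affine diagonal; they need not be reduced or irreducible. Twisted curves are connected and balanced, as in \cite{CCK}. The locus where a section $t$ does not vanish is denoted by a subscript $t$. In valuative criteria, $R$ is a complete DVR over $k$ with algebraically closed residue field and fraction field $K$, and we replace $R$ by finite extensions when needed.

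\section{Good moduli spaces and pointed curves}\label{sec:background}
This section recalls the standard facts on relative GIT and on moduli of curves that we use.

\subsection{Relative GIT}\label{sec:git}
After choosing $G\subseteq\GL_N$ and replacing $W$ by $W\times^G\GL_N$, we may assume $G=\GL_N$. Let $\cE$ be the rank $N$ vector bundle on $\cX$ with frame bundle $W$. The morphism $W\to X$ is representable and cohomologically affine, hence affine \cite[Proposition 3.3]{Alp}. Equivalently,
\begin{equation}\label{eq:affine}
(p,\cE)\colon\cX\longrightarrow X\times\cB G\quad\text{is affine.}
\end{equation}

Let $\cL$ be a line bundle on $\cX$. By Hilbert's theorem on invariants, $\cA=\bigoplus_{m\ge0}p_*\cL^m$ is a finitely generated $\cO_X$-algebra. The \emph{semistable locus} $\cX(\cL)^{ss}_X$ is the union of the non-vanishing loci of the homogeneous local sections of $\cA$ of positive degree. Its good moduli space is the projective scheme $Y=\Proj_X\cA$ \cite[\S11]{Alp}.

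Luna's slice theorem \cite{Lun}, \cite[Theorems 1.1 and 4.12]{AHR} says that a closed point $x$ of a stack with a good moduli space has an \'etale neighborhood $[\spec B/\Aut(x)]$, in which $x$ lifts to a fixed point, and which is pulled back from the good moduli space. In particular, if $\cX(\cL)^{ss}_X$ has finite stabilizers, then it is a proper Deligne--Mumford stack with coarse space $Y$.

The next lemma reduces the second case of Theorem \ref{thm:main} to the first. The argument is Mumford's; see \cite[Converse 1.13]{MFK} and \cite[Theorem 11.14]{Alp}.

\begin{Lemma}\label{lm:smooth}
Let $\cX$ be smooth and connected, and let $\cX_\dm$ be a non-empty open substack which is proper and Deligne--Mumford, with projective coarse space. Then $\cX_\dm=\cX(\cL)^{ss}_X$ for some $\cL$.
\end{Lemma}
\begin{proof}
Take a basis $t_i$ of the sections of a very ample line bundle on the coarse space, and extend this bundle from $\cX_\dm$ to $\cX$. Twisting by a large multiple of the divisorial part $\Delta$ of $\cX\smallsetminus\cX_\dm$, we get $\cL$ such that the $t_i$ extend to sections of $\cL$ vanishing on $\Delta$. The preimage of $(\cX_\dm)_{t_i}$ in $W$ is affine, so its complement has pure codimension one. It agrees with $W_{t_i}$ in codimension one, so it equals $W_{t_i}$. Thus $\cX_\dm=\bigcup\cX_{t_i}$ is the preimage of an open subset of the irreducible scheme $\Proj_X\cA$. This subset is closed because $\cX_\dm$ is proper, so it is everything.
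\end{proof}

\subsection{Pointed curves}
Let $\cY$ be a proper Deligne--Mumford stack with a polarized projective coarse space. We use the following three results.
\begin{enumerate}
\item[(AV)] Representable maps from $n$-marked twisted curves of genus $g$ to $\cY$, which induce stable maps of degree $e$ on coarse spaces, form a proper algebraic stack $\cK_{g,n}(\cY,e)$ \cite[Theorem 1.4.1 and \S8.1]{AV}.
\item[(BV)] A map to $\cY$ from the generic point of a DVR extends to a representable map from a root stack of the DVR along its closed point \cite[Theorem 3.1]{BV}.
\item[(H)] Fix rational weights $0<a_i\le1$ with $2g-2+\sum a_i>0$. A nodal curve $C$ of genus $g$ with smooth points $s_i$ is \emph{stable} for these weights if $\sum a_is_i$ has multiplicities at most $1$ and $\omega_C(\sum a_is_i)$ is ample. Such curves form a proper Deligne--Mumford stack. A family over $R$ which is stable for the weights $(1,\dots,1)$ has a contraction onto a family stable for the weights $(a_i)$. It contracts only rational tails of total weight at most $1$, each to a smooth point, and is an isomorphism on the fibers that are already stable \cite[Theorems 2.1, 3.6 and 4.1]{Has}.
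\end{enumerate}
Here a rational tail is a tree of rational curves attached to the rest of the fiber at one node.

\begin{Lemma}\label{lm:frame}
Let $\phi\colon\cC\to\cX$ be a representable morphism from a family of twisted curves with coarse space $C$. Then $P=\cC\times_\cX W$ is a scheme, affine over $C$. Isomorphisms over $C$ between such pairs $(\cC,\phi)$ are the same as $G$-equivariant isomorphisms over $C\times W$ between the schemes $P$.
\end{Lemma}
\begin{proof}
Since $\phi$ is representable, $P$ is an algebraic space. It is affine over $\cC$, and \'etale locally on $C$ the stack $\cC$ is the quotient of an affine scheme by a finite group. So $P$ is locally the quotient of an affine scheme by a free action of a finite group, which is affine. The last assertion holds because $\phi$ is the map $[P/G]\to[W/G]$.
\end{proof}

\section{Quasimaps and $\epsilon$-stability}\label{sec:qmaps}
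We first define $\epsilon$-stability and translate it into stability of a weighted curve. We then prove boundedness and the valuative criterion, and finally let $\epsilon$ tend to $0$.

\subsection{The stack of $\epsilon$-stable quasimaps}
\begin{Assumption}\label{ass}
There is a line bundle $\cL$ on $\cX$ such that $\cX_\dm=\cX(\cL)^{ss}_X$, and this stack is Deligne--Mumford. We keep the notation $\cA$ and $Y$ of \S\ref{sec:git}.
\end{Assumption}

The \emph{length} of a base point $x$ of a quasimap $\phi$ is
\[
\ell(x)=\min\{\ord_x(\phi^*s)/m \ :\ m>0,\ s\text{ a section of }\cA_m\text{ near }p\phi(x)\}.
\]
When $\cA$ is generated in degree one, as is arranged in \cite{DLI}, this is the colength at $x$ of the pull-back of the ideal of the unstable locus.

\begin{Def}\label{def:eps}
Let $\epsilon>0$ be a real number. A quasimap is \emph{$\epsilon$-stable} if:
\begin{enumerate}
\item[(Stab)] $\deg_\cD\omega_\cC(\Sigma)+\epsilon\deg_\cD\phi^*\cL>0$ for each component $\cD$ contracted by $p\circ\phi$;
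\item[(Sing)] $\epsilon\,\ell(x)\le1$ for each base point $x$.
\end{enumerate}
We write $\cQ^\epsilon=\cQ^\epsilon_{g,n}(\cX,\cL,\beta)$ for the stack of families whose geometric fibers are $\epsilon$-stable quasimaps of class $\beta$.
\end{Def}

In \cite{DLI}, $\cL$ is twisted so as to descend to a very ample bundle on $Y$. Then a power of $\cL$ is generated along $\cX_\dm$ by sections on $\cX$, so $\phi^*\cL$ is nef. Since $\deg_\cD\omega_\cC(\Sigma)\ge-2$, condition (Stab) is then equivalent to the ampleness of $\omega_\cC(\Sigma)\otimes\phi^*(p^*L^3\otimes\cL^\epsilon)$, which is the condition used there. For the inequality in (Sing), see Remark \ref{rmk:wall}.

\begin{Teo}[{\cite[Theorem 3.11]{DLI}}]\label{thm:eps}
Under Assumption \ref{ass}, $\cQ^\epsilon$ is a proper Deligne--Mumford stack. If $\cX$ is smooth, it has a perfect obstruction theory.
\end{Teo}

We begin with a convenient choice of $\cL$.

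\begin{Lemma}\label{lm:normal}
Without changing $\cQ^\epsilon$, we may assume that $\epsilon\le1$ and that $V=\oH^0(\cX,\cL)$ has the following properties:
\begin{enumerate}
\item $V$ generates the $\cO_X$-algebra $\cA$;
\item $V$ embeds $Y$ in a projective space, in which every curve of $Y$ has degree at least $3$;
\item $\epsilon\deg_\cD\phi^*\cL\ge3\deg_\cD\phi^*p^*L$ for every component $\cD$ of every quasimap $\phi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Definition \ref{def:eps} is unchanged when $(\cL,\epsilon)$ is replaced by $(\cL^m\otimes p^*L^a,\epsilon/m)$. Choose $m\ge\epsilon$ such that $\cA_m$ generates $\bigoplus_j\cA_{mj}$. Choose $a$ with $\cA_m\otimes L^{a}$ globally generated, and $b\ge3m/\epsilon$ with $L^{b}$ very ample. The sections of $\cM=\cL^m\otimes p^*L^{a+b}$ then generate $p_*\cM$ and embed $Y$. The sections of $\cL^m\otimes p^*L^a$ have no common zero on $\cX_\dm$, so this bundle has non-negative degree on $\cD$. Hence $(\cM^3,\epsilon/3m)$ has the required properties.
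\end{proof}

From now on we assume these properties, and we set $d=\beta(\cL)$. Let $\phi$ be a quasimap with base points $b_1,\dots,b_r$ of lengths $\ell_1,\dots,\ell_r$. By (1), the linear system $\phi^*V$ on $C$ has fixed part $\sum\ell_jb_j$. Its moving part defines the morphism $h\colon C\to Y$ that agrees with $\phi$ away from the base points. Thus, if $H_t$ is the hyperplane given by $t\in V$,
\begin{equation}\label{eq:div}
\dv\phi^*t=\sum\ell_jb_j+h^*H_t,\qquad d=\sum\ell_j+\deg h .
\end{equation}
So all lengths, and the degrees of $\phi^*\cL$ on all components, are integers between $0$ and $d$. An irrational $\epsilon$ can therefore be increased slightly without changing $\cQ^\epsilon$, and we assume $\epsilon\in\bQ$.

\subsection{Quasimaps as weighted curves}
Let $\phi\colon\cC\to\cX$ be a representable morphism from a marked twisted curve over an algebraically closed field. Call $t\in V$ \emph{good} for $\phi$ if $\phi^*t$ vanishes only at finitely many smooth unmarked points, and $(C,\Sigma+\epsilon\dv\phi^*t)$ is stable in the sense of (H).

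\begin{Lemma}\label{lm:good}
If some $t\in V$ is good for $\phi$, then $\phi$ is an $\epsilon$-stable quasimap. If $\phi$ is an $\epsilon$-stable quasimap, then a general $t\in V$ is good for it.
\end{Lemma}
\begin{proof}
Put $D=\dv\phi^*t$, and suppose that $t$ is good. Every base point $x$ lies on $D$, so $\phi$ is a quasimap, and $\epsilon\ell(x)\le\epsilon\mult_xD\le1$. Ampleness of $\omega_C(\Sigma+\epsilon D)$ gives (Stab).

Conversely, let $\phi$ be $\epsilon$-stable and $t$ general. By Bertini's theorem, $h^*H_t$ is reduced and misses the nodes, markings and base points. By \eqref{eq:div}, (Sing) and $\epsilon\le1$, the multiplicities of $\epsilon D$ are at most $1$. The degree of $\omega_C(\Sigma+\epsilon D)$ is positive on the components contracted in $X$ by (Stab), and on the others by Lemma \ref{lm:normal}(3). Finally, $t$ can be taken over $k$, since the $k$-points of an affine space remain dense after any field extension.
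\end{proof}

\begin{Cor}\label{cor:dm}
$\cQ^\epsilon$ is a quasi-separated Deligne--Mumford stack, locally of finite type.
\end{Cor}
\begin{proof}
The stack $\fM$ of marked twisted curves is a smooth algebraic stack \cite[Theorem 1.10]{Ols}. Morphisms from its universal curve to $\cX$ form a quasi-separated algebraic stack, locally of finite type \cite[Theorem 1.2]{HR}. In a family of such morphisms the class is locally constant. Representability is an open condition, because the kernel of the map on inertia is finite and unramified over the proper curve. For a fixed $t$, being good is also an open condition. So $\cQ^\epsilon$ is an open substack, by Lemma \ref{lm:good}.

It remains to see that geometric points have finite automorphism groups. An automorphism preserves $\dv\phi^*t$ for a good $t$, so it induces one of finitely many automorphisms of $C$. Suppose it induces the identity. The scheme $P$ of Lemma \ref{lm:frame} is reduced and separated, so the automorphism is determined by its restrictions over the generic points $\eta$ of $C$. These lie in the finite groups $\Aut(\phi(\eta))$.
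\end{proof}

\subsection{Boundedness}
Let $\phi$ be an $\epsilon$-stable quasimap over a field over which its base points $b_j$ are rational. By (BV), its restriction to the complement of the $b_j$ extends to a representable morphism
\[
\psi\colon\cC'\longrightarrow\cX_\dm,
\]
where $\rho\colon\cC'\to\cC$ is a root stack along the $b_j$. We regard the $b_j$ as further markings and call $\psi$ the \emph{regularization} of $\phi$. It induces $h$ on coarse spaces. On a component contracted by $h$, we have
\[
\deg\omega_C\bigl(\Sigma+\textstyle\sum b_j\bigr)\ge\deg\omega_C\bigl(\Sigma+\epsilon\sum\ell_jb_j\bigr)>0
\]
by (Sing), \eqref{eq:div} and (Stab). So $\psi$ is a point of $\cK_{g,n+r}(\cX_\dm,e)$, with $r+e\le d$. The next lemma controls what is lost in passing from $\phi$ to $\psi$.

\begin{Lemma}\label{lm:poles}
There is an integer $c\ge0$ with the following property. Let $O$ be a DVR over $k$ with uniformizer $z$. Let $\phi\colon\spec O\to\cX$ and $\psi\colon\spec O\to\cX_\dm$ be morphisms which are identified at the generic point, and put $\ell=\min_{t\in V}\ord\phi^*t$. Then, inside the common generic fiber,
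\[
z^{c\ell}\,\psi^*\cE\ \subseteq\ \phi^*\cE\ \subseteq\ z^{-c\ell}\,\psi^*\cE .
\]
\end{Lemma}
\begin{proof}
\textbf{Step 1.} There are finitely many forms $F_i\in\oH^0(\cX,\Sym^{e_i}\cE^\vee\otimes\cL^{c_i})$, with $e_i>0$ and $c_i\ge0$, which have no common zero among the non-zero vectors of $\cE|_{\cX_\dm}$.

Let $v\ne0$ be a vector over a $k$-point $x$ of $\cX_\dm$, and choose $t\in V$ with $t(x)\ne0$. The scheme $W_t$ is affine over the affine scheme $Y\smallsetminus H_t$. The group $G$ acts on $W_t\times\bA^N$ with finite stabilizers, so all orbits are closed. Hence some invariant function vanishes on $W_t\times\{0\}$ but not on the orbit corresponding to $v$. One of its homogeneous components, of degree $e>0$ on $\bA^N$, does not vanish at $v$. This component is a section of $\Sym^e\cE^\vee$ on $\cX_t$, and it extends to $\cX$ after multiplication by a power of $t$. By noetherianity, finitely many such forms suffice.

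\textbf{Step 2.} The $O$-span of $V$ in the generic fiber of $\cL$ equals both $\psi^*\cL$ and $z^\ell\phi^*\cL$. Write a non-zero element of $\phi^*\cE$ as $z^av$, with $v\in\psi^*\cE\smallsetminus z\psi^*\cE$. By Step 1, some $F_i(v)$ generates $\psi^*\cL^{c_i}$. On the other hand,
\[
z^{ae_i}F_i(v)=F_i(z^av)\in\phi^*\cL^{c_i}=z^{-c_i\ell}\psi^*\cL^{c_i}.
\]
So $ae_i\ge-c_i\ell$. This gives the second inclusion for any $c\ge\max c_i$. The same argument for $\cE^\vee$ gives the first, after dualizing.
\end{proof}

\begin{Prop}\label{prop:bounded}
$\cQ^\epsilon$ is quasi-compact.
\end{Prop}
\begin{proof}
By (AV), there is a scheme $S$ of finite type surjecting onto $\coprod_{r+e\le d}\cK_{g,n+r}(\cX_\dm,e)$. Let $\psi\colon\cC'\to\cX_\dm$ be the family over $S$. Let $\rho\colon\cC'\to\cC$ remove the stack structure along the last $r$ markings, and let $B\subset\cC$ be the sum of the resulting sections. Then $p\circ\psi$ descends to $f\colon\cC\to X$, and $\cF=\rho_*\psi^*\cE$ is a vector bundle whose formation commutes with base change.

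A $k$-point $\phi$ of $\cQ^\epsilon$ has its regularization over some $s\in S(k)$. Its domain is then $\cC_s$, and $p\circ\phi=f_s$. Apply Lemma \ref{lm:poles} on the standard chart of the root stack at each $b_j$, and push forward along $\rho$. Since $\ell_j\le d$, we get
\[
\cF(-cdB)_s\subseteq\phi^*\cE\subseteq\cF(cdB)_s .
\]
The sheaf $\cF(cdB)/\cF(-cdB)$ is finite and flat over $S$, and is supported on the smooth schematic locus of $\cC$. Its Quot scheme $T$ is thus closed in a finite union of Grassmannians over $S$. The kernel $E$ of the map from $\cF(cdB)_T$ to the universal quotient is a vector bundle on $\cC_T$, and each $\phi^*\cE$ occurs as a fiber of $E$.

By \eqref{eq:affine}, the lifts of $(f,E)\colon\cC_T\to X\times\cB G$ to $\cX$ are the sections of an affine morphism of finite type over $\cC_T$. They are parametrized by a $T$-scheme $T'$ of finite type: embed $\cX$ as a closed substack of a vector bundle over $X\times\cB G$, whose sections over $\cC_T$ form an affine cone over $T$, and impose the equations of $\cX$. Every $k$-point of $\cQ^\epsilon$ occurs in the family over $T'$. So a noetherian open subscheme of $T'$ surjects onto $\cQ^\epsilon$.
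\end{proof}

\subsection{The valuative criterion}
\begin{Prop}\label{prop:sep}
Let $(\cC_1,\phi_1)$ and $(\cC_2,\phi_2)$ be objects of $\cQ^\epsilon(R)$. After a finite extension of $R$, an isomorphism between them over $K$ extends uniquely over $R$.
\end{Prop}
\begin{proof}
Choose $t$ good for both closed fibers, and hence for the generic fibers. After extending $R$, the divisors $\dv\phi_i^*t$ are sums of sections, which we label compatibly over $K$. By the separatedness in (H), the isomorphism of coarse curves extends over $R$. Write $C=C_1=C_2$.

Let $C^\circ\subseteq C$ be the complement of the nodes, the markings and the base points of both families. It is regular, and both $\phi_i$ map it to the separated stack $\cX_\dm$. So $\operatorname{Isom}(\phi_1,\phi_2)$ is finite over $C^\circ$, and its section over $C^\circ_K$ extends to $C^\circ$. The isomorphism is now defined over $C_K\cup C^\circ=C\smallsetminus Z$, where $Z$ is a finite subset of the closed fiber.

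The schemes $P_i$ of Lemma \ref{lm:frame} are affine over $C$. They are smooth over the $\cC_i$, hence Cohen--Macaulay, and the preimage of $Z$ in $P_i$ has codimension two. By Hartogs' lemma, $P_i$ is the relative spectrum over $C$ of the push-forward of the structure sheaf of $P_i|_{C\smallsetminus Z}$. So our isomorphism extends to $P_1\cong P_2$. The generic fibers are schematically dense, so the extension is unique, equivariant and compatible with the maps to $W$. The resulting isomorphism $(\cC_1,\phi_1)\cong(\cC_2,\phi_2)$ preserves the markings, because these are flat over $R$.
\end{proof}

\begin{Prop}\label{prop:exist}
After a finite extension of $R$, every object $(\cC_K,\phi_K)$ of $\cQ^\epsilon(K)$ extends over $R$.
\end{Prop}
\begin{proof}
\textbf{Step 1.} We construct the coarse curve.

We may assume that the base points $b_j$ of $\phi_K$ are rational. By (AV), the regularization of $\phi_K$ extends to a twisted stable map $\psi\colon\cC'\to\cX_\dm$ over $R$, with coarse map $h\colon C'\to Y$. For general $t\in V$, Bertini's theorem on the closed fiber shows that $D'=h^*H_t$ is a disjoint union of sections missing the nodes, $\Sigma$ and the $b_j$. By Lemma \ref{lm:normal}(2), the pointed curve $(C',\Sigma+\sum b_j+D')$ is stable with all weights $1$.

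Lower the weights to those of $\Sigma+\epsilon\sum\ell_jb_j+\epsilon D'$, and let $\gamma\colon C'\to C$ be the contraction in (H). By \eqref{eq:div} and Lemma \ref{lm:good}, the generic fiber is stable for these weights, so $\gamma$ is an isomorphism over $K$.

A contracted tail $T$ carries at least two of the sections and has weight at most $1$, so it misses $\Sigma$. Its weight also bounds $\epsilon\deg_T\psi^*\cL$, so $T$ is contracted in $X$ by Lemma \ref{lm:normal}(3). Since $\gamma_*\cO_{C'}=\cO_C$, the map $C'\to X$ descends to a morphism $f\colon C\to X$.

\textbf{Step 2.} We construct the twisted curve and the map.

Let $Z$ be the finite subset of the closed fiber of $C$ consisting of the images of the contracted tails and the points of the sections $\gamma(b_j)$. All its points are smooth and unmarked. Glue $(\cC_K,\phi_K)$ to the restriction of $(\cC',\psi)$ to the complement of the tails and the $b_j$. This gives a stack over $C\smallsetminus Z$ with a representable map $\phi$ to $\cX$. Near $Z$ this stack coincides with $C\smallsetminus Z$, so adding the points of $Z$ gives a twisted curve $\cC$ over $R$.

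At the points of $Z$, the curve $\cC$ is a regular scheme of dimension two. So $\phi^*\cE$ extends to a vector bundle $E$ on $\cC$, namely its reflexive extension. By \eqref{eq:affine} and Hartogs' lemma, the lift $\phi$ of $(f,E)\colon\cC\to X\times\cB G$ extends across $Z$. It remains representable, because $\cC$ is a scheme near $Z$.

\textbf{Step 3.} We check stability.

At the generic points of the closed fiber, $\phi^*t=\psi^*t$ does not vanish. So $\dv\phi^*t$ is flat over $R$. It therefore equals $\sum\ell_j\gamma(b_j)+\gamma(D')$, since the two agree over $K$ by \eqref{eq:div}. By the construction of $C$, this says that $t$ is good for the closed fiber. The closed fiber is then $\epsilon$-stable by Lemma \ref{lm:good}, and it has class $\beta$ because degrees are constant in families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
By Corollary \ref{cor:dm} and Proposition \ref{prop:bounded}, $\cQ^\epsilon$ is a Deligne--Mumford stack of finite type. It is proper by Propositions \ref{prop:sep} and \ref{prop:exist}.

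Assume that $\cX$ is smooth, and let $q\colon\cC\to\cQ^\epsilon$ be the universal curve. Like any open substack of a stack of maps from twisted curves, $\cQ^\epsilon$ has the canonical obstruction theory $(Rq_*\phi^*\mathbb{T}_\cX)^\vee\to\mathbb{L}_{\cQ^\epsilon/\fM}$ \cite{Web}. The complex $Rq_*\phi^*\mathbb{T}_\cX$ is perfect and commutes with base change. On a geometric fiber, $\phi^*\mathbb{T}_\cX$ is the map of vector bundles induced by $\Lie(G)\otimes\cO_W\to T_W$, placed in degrees $-1$ and $0$. This map is injective, because the curve is reduced and its generic points have finite stabilizers in $\cX$. So $\phi^*\mathbb{T}_\cX$ is a sheaf on the fiber, and has cohomology only in degrees $0$ and $1$. The obstruction theory is thus perfect. As $\fM$ is smooth and $\cQ^\epsilon$ is Deligne--Mumford, the usual cone construction makes it an absolute perfect obstruction theory.
\end{proof}

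\subsection{$0^+$-quasimaps}
The bound on lengths in \eqref{eq:div} makes the passage to small $\epsilon$ immediate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the smooth case we treat the connected components of $\cX$ separately and apply Lemma \ref{lm:smooth}. So we may work under Assumption \ref{ass}. Fix $\cL$ satisfying (1) and (2) of Lemma \ref{lm:normal}, put $d=\beta(\cL)$, and take $\epsilon>0$ with $\epsilon d<1$.

By \eqref{eq:div}, condition (Sing) always holds. Condition (Stab) says that on each component $\cD$ contracted in $X$ we have $\deg_\cD\omega_\cC(\Sigma)\ge0$, and $\deg_\cD\phi^*\cL>0$ in case of equality. Again by \eqref{eq:div}, $\deg_\cD\phi^*\cL=0$ if and only if $\cD$ has no base points and is contracted in $Y$. This means that all geometric points of $\cD$ have isomorphic images. On the components not contracted in $X$, the bundle $\omega_\cC(\Sigma)\otimes\phi^*p^*L^3$ has positive degree. Hence $\cQ_{g,n}(\cX,\cX_\dm,\beta)=\cQ^\epsilon$, and Theorem \ref{thm:eps} applies.
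\end{proof}

We close the section by explaining two points in which our statements are more explicit than those of \cite{DLI}.

\begin{Remark}\label{rmk:wall}
The inequality in (Sing) is the one in \cite{CKM,CCK}, while \cite[Definition 3.7]{DLI} prints a strict one. For integral lengths they agree unless $1/\epsilon\in\bZ$, and for those values the strict inequality does not give a proper stack. For example, take $\cX=[\bA^2/\Gm]$, $\cX_\dm=\bP^1$, $\cL=\cO(1)$ and $\epsilon=1$. The strict inequality gives the locus in $\overline{\cM}_{0,3}(\bP^1,1)$ of maps with no unmarked tail, which is dense and not closed.
\end{Remark}

\begin{Remark}\label{rmk:proj}
Theorem \ref{thm:main} fails for smooth $\cX$ if $\cX_\dm$ is only assumed proper. Let $\cX_\dm$ be a smooth complete non-projective toric variety, open in its Cox quotient stack $\cX$; here $X$ is a point. No divisor is positive on all the invariant curves $C_i$, so $\sum a_iC_i\equiv0$ for some integers $a_i\ge0$, not all zero. Choose a walk along invariant curves which traverses all of them. Map a chain of $\bP^1$'s, marked at both ends, along this walk by covers totally ramified over the fixed points. Use degree $1+ja_i$ at the first passage through $C_i$, and degree $1$ otherwise. As $j$ grows, these stable quasimaps have constant class and form an unbounded family.
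\end{Remark}

\section{Extended blow-ups}\label{sec:blowups}
In this section we prove Theorem \ref{thm:enlarge}, by lowering the dimension of the semistable stabilizers one blow-up at a time.

Let $\cZ$ be a quotient stack by a reductive group, with good moduli space $X$, and let $I\subseteq\cO_\cZ$ be an ideal. Put $I^b=\cO_\cZ$ for $b\le0$. The \emph{extended blow-up} of \cite[\S5.1]{DLI} is
\[
\pi\colon\EB_I\cZ=\Bigl[\spec_\cZ\Bigl(\bigoplus_{b\in\bZ}I^b\Bigr)\Big/\Gm\Bigr]\longrightarrow\cZ .
\]
It is again a quotient by a reductive group. The functor $\pi_*$ is exact, and the tautological line bundle satisfies $\pi_*\cO(b)=I^b$. In particular, $X$ is still the good moduli space. The element $1$ in degree $-1$ is a non-zero-divisor, and inverting it gives $\cO_\cZ[u^{\pm1}]$. So its non-vanishing locus is a schematically dense open copy of $\cZ$, on which $\pi$ is the identity and $\cO(1)$ is trivial. Over the locus where $I=\cO_\cZ$, the map $\pi$ is an isomorphism.

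For a presentation $\cZ=[W/G]$, consider the coherent sheaf
\[
\cN=\mathcal{H}^1(\mathbb{L}_\cZ)=\operatorname{coker}\bigl(\Omega_W\to\Lie(G)^\vee\otimes\cO_W\bigr).
\]
Its formation commutes with \'etale base change, and its fiber at $x$ is $\Lie(\Aut(x))^\vee$. So the Fitting ideal $\operatorname{Fit}_{\delta-1}(\cN)$ vanishes exactly at the points whose stabilizer has dimension at least $\delta$.

\begin{Prop}\label{prop:drop}
Let $\cL$ be a line bundle on $\cZ$, and suppose that the largest dimension of a stabilizer in $\cZ^{ss}=\cZ(\cL)^{ss}_X$ is $\delta>0$. Put $I=\operatorname{Fit}_{\delta-1}(\cN)$ and $\cL'=\pi^*\cL^m\otimes\cO(1)$. For $m\gg0$, all stabilizers in $(\EB_I\cZ)(\cL')^{ss}_X$ have dimension less than $\delta$.
\end{Prop}
\begin{proof}
\textbf{Step 1.} Let $x\in\cZ^{ss}(k)$ have a stabilizer $\Gamma$ of dimension $\delta$. We show that the $\Gamma^\circ$-representation $I\otimes k(x)$ has no non-zero trivial quotient.

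The orbit of $x$ has minimal dimension in $\cZ^{ss}$, so it is closed there. Hence $\Gamma$ is reductive, and by the slice theorem we may compute on $[\spec B/\Gamma]$, at a fixed point. There $\cN$ is the cokernel of $\Omega_B\to\Lie(\Gamma)^\vee\otimes B$, a presentation with $\delta$ generators. So $I$ is generated by the entries of this map, that is, by the subspace $\Lie(\Gamma)\cdot B$. This subspace is the sum of the non-trivial irreducible $\Gamma^\circ$-subrepresentations of $B$, and it surjects onto $I\otimes k(x)$.

\textbf{Step 2.} For $m\gg0$, if $y$ is an $\cL'$-semistable $k$-point, then $x=\pi(y)$ lies in $\cZ^{ss}$ and the natural map $I\otimes k(x)\to\cO(1)_y$ is non-zero.

We count degrees as in \cite[Lemma 3.21]{DLI}. Cover $X$ by finitely many affine opens $X_0$. Each algebra $\bigoplus_{a,b\ge0}\oH^0(\cZ|_{X_0},\cL^a\otimes I^b)$ is finitely generated, by Hilbert's theorem. Choose generators of bidegrees $(a_j,b_j)$, and take $m>a_j/b_j$ whenever $b_j>0$. The sections of $(\cL')^b$ over $X_0$ are the elements of bidegree $(mb,b)$. So some monomial in the generators of such a bidegree, with $b>0$, does not vanish at $y$. It has a factor with $b_j>0$, which gives the second assertion. By the choice of $m$ it also has a factor with $b_j=0<a_j$, which gives the first.

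\textbf{Step 3.} By Step 2, the action of $\Aut(y)$ on $\cO(1)_y$ is determined by its image in $\Aut(x)$. Since $\EB_I\cZ\to\cZ\times\cB\Gm$ is representable, $\Aut(y)\to\Aut(x)$ is injective. Suppose that $\dim\Aut(y)\ge\delta$. Then both groups have dimension $\delta$ and the same identity component $\Gamma^\circ$. This connected group acts trivially on $\cL_x$ and on $\cL'_y$, because $x$ and $y$ are semistable. So it acts trivially on $\cO(1)_y$, which is a quotient of $I\otimes k(x)$. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enlarge}]
Start from $(\cX,\cO_\cX)$ and apply Proposition \ref{prop:drop} until the semistable stabilizers are finite. Call the result $(\tX,\cL)$. Each center misses $\cU$, since $\cU$ has finite stabilizers. So the properties of extended blow-ups give $i$, $\pi$ and (1). They also show that $\cX$ is schematically dense in $\tX$ and that $\cL|_\cX$ is trivial.

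By \S\ref{sec:git}, the stack $\tX_\dm=\tX(\cL)^{ss}_X$ is proper and Deligne--Mumford. It contains $\cU$, because $\cL$ is trivial over $U$. Its topology has a basis consisting of the non-vanishing loci of local sections $s$ of $(p\pi)_*\cL^m$, for $m>0$. If such a locus is non-empty, then $s$ is not nilpotent. Its restriction to $\cX$ is then a non-nilpotent function on an open subset of $X$, so it is non-zero at some point of $U$. Hence $\cU$ is dense in $\tX_\dm$, which proves (2).

Theorem \ref{thm:main} now applies to $\tX_\dm\subseteq\tX$. In a family of quasimaps, it is an open condition that the curve be smooth and untwisted, and that its image lie in $\cX$ and meet $\cU$. Moreover $i^*\colon\Pic(\tX)\to\Pic(\cX)$ is surjective, as $\pi$ is a retraction. So a map to $\cX$ has class $\beta$ if and only if its composition with $i$ has class $i_*\beta=\beta\circ i^*$. This proves (3).
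\end{proof}

\end{document}
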